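\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16.5cm,textheight=23.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=0pt,topsep=2pt,leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\wC}{\widehat{\mathscr{C}}}
\newcommand{\wtau}{\widehat{\tau}}
\newcommand{\Cart}{\mathscr{C}\mathrm{art}}
\newcommand{\wCart}{\widehat{\Cart^r}}
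\newcommand{\Top}{\mathscr{T}\mathrm{op}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\qen}{\hfill$\triangleleft$}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{Homotopy Sheaves on Generalised Spaces\\ Which Vanish on All Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bunk proved that right Kan extension along the Yoneda embedding takes homotopy sheaves on a site to homotopy sheaves on its category of presheaves. We describe the image by descent conditions, for an arbitrary complete target, and so turn his Quillen adjunction into a Quillen equivalence. We then ask whether the image consists of all product-preserving sheaves. This holds for all targets exactly when the $\infty$-topos of the site is bounded. Our main result is that it fails for cartesian spaces, in every differentiability class: using an Adams self-map, we construct a non-zero product-preserving sheaf of spectra on diffeological spaces which vanishes on every manifold. In particular, the $\infty$-topos of sheaves on smooth manifolds is not $n$-localic for any $n$. Finally, we show that the corresponding question for presheaves of spaces has a negative answer on every non-trivial site.
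\end{abstract}

\tableofcontents

\section{Introduction and main results}

A geometric structure on a diffeological space is usually specified by giving it over each plot, compatibly with changes of parametrisation. For functions, bundles and gerbes this loses nothing, because these structures satisfy descent and a diffeological space is covered by its plots. It is tempting to expect the same of every structure which satisfies descent. In this paper we determine how far that expectation is justified.

Let $(\C,\tau)$ be a small site, let $\wC$ be its category of presheaves of sets, and let $\Y\colon\C\to\wC$ be the Yoneda embedding. The $\tau$-local epimorphisms form a pretopology $\wtau$ on $\wC$. For a left proper, cellular or combinatorial, simplicial model category $\mathscr M$, Bunk~\cite[Thm.~1.1]{Bunk} constructs a Quillen adjunction
\begin{equation}\label{eq:Bunk}
 Re_{\mathscr M}:\Fun(\wC^\op,\mathscr M)^{loc}\rightleftarrows\Fun(\C^\op,\mathscr M)^{loc}:S_{\mathscr M}
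\end{equation}
between the \v{C}ech-local model structures. Its right adjoint presents the right Kan extension $\Y_*$. For sheaves of spaces, he describes the image of $\Y_*$ by the condition that a further Kan extension, to all presheaves of spaces, takes colimits to limits~\cite[Sec.~5]{Bunk}.

There is one evident obstruction to \eqref{eq:Bunk} being an equivalence. Constant functors satisfy $\wtau$-descent, whereas Kan extensions take coproducts to products. For an $\infty$-category $\sfM$ with small limits, we therefore consider the $\infty$-category $\Sh_\Pi(\wC,\wtau;\sfM)$ of functors $\wC^\op\to\sfM$ which satisfy $\wtau$-descent and preserve small products. Two questions arise:
\begin{enumerate}
\item Which descent condition on a functor $\wC^\op\to\sfM$ characterises the extensions of $\tau$-sheaves?
\item Is every object of $\Sh_\Pi(\wC,\wtau;\sfM)$ such an extension? In other words, does \eqref{eq:Bunk} become a Quillen equivalence once disjoint unions count as coverings?
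\end{enumerate}

The first question has a uniform answer. We call an augmented simplicial object $X_\bullet\to X$ of $\wC$ a \emph{resolution} if $X_\bullet(c)\to X(c)$ is a weak homotopy equivalence for each $c\in\C$.

\begin{theorem}\label{thm:image}
For every small site $(\C,\tau)$ and every $\infty$-category $\sfM$ with small limits, the functor
\begin{equation}\label{eq:Ran}
 \Y_*\colon\Sh(\C,\tau;\sfM)\longrightarrow\Sh_\Pi(\wC,\wtau;\sfM)
\end{equation}
is fully faithful. Its essential image consists of the objects which satisfy descent along all resolutions.
\end{theorem}

This yields a Quillen equivalence refining \eqref{eq:Bunk} (Corollary~\ref{cor:Quillen}). For truncated targets, descent along resolutions is automatic (Proposition~\ref{prop:truncated}). In general, the second question is a question about the $\infty$-topos $\Sh(\C,\tau)$ of sheaves of spaces.

\begin{theorem}\label{thm:criterion}
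For a small site $(\C,\tau)$ the following are equivalent:
\begin{enumerate}
\item The functor \eqref{eq:Ran} is an equivalence for every $\sfM$.
\item The functor \eqref{eq:Ran} is an equivalence for sheaves of spaces.
\item The $\infty$-topos $\Sh(\C,\tau)$ is $1$-localic.
\item The $\infty$-topos $\Sh(\C,\tau)$ is bounded.
\end{enumerate}
\end{theorem}

These conditions hold if $\C$ has finite limits. The motivating site of~\cite{Bunk}, that of cartesian spaces, does not have finite limits. It is nevertheless very well behaved: its $\infty$-topos is hypercomplete and has enough points~\cite{NSS,Clough}, so that \v{C}ech descent and hyperdescent agree on it (see also~\cite{GM}). Our main result is that the answer to the second question is negative even there. For $0\le r\le\infty$, let $\Cart^r$ be the site of cartesian spaces and $C^r$-maps, with the open covering topology. If $X$ is a $C^r$-manifold or a subset of one, we write $\ul X$ for the presheaf of $C^r$-maps with values in $X$.

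\begin{theorem}\label{thm:main}
There is a compact subset $Z$ of a euclidean space with the following property. For each $0\le r\le\infty$ there is a sheaf of spectra $G\in\Sh_\Pi(\wCart,\wtau;\Sp)$ such that
\[
 G(\ul M)\simeq0\quad\text{for every $C^r$-manifold $M$},\qquad\text{and}\qquad\pi_0G(\ul Z)\neq0\,.
\]
Consequently:
\begin{enumerate}
\item For $\C=\Cart^r$, the functor \eqref{eq:Ran} is not an equivalence for sheaves of spectra, of spaces, or of $(\infty,n)$-categories.
\item The $\infty$-topos $\Sh(\Cart^r)$ is not bounded. In particular, it is not $n$-localic for any $n$.
\item Product-preserving sheaves of spaces on the site of diffeological spaces and subductions are not determined by their restrictions to manifolds.
\end{enumerate}
\end{theorem}

The geometric input is a smooth map $f\colon\R^m\to\R^m$ with $f(\R^m)\subset Z$ and $f(Z)=\{0\}$. It induces a map $\Sigma Z\simeq\R^m/Z\to Z$. Starting from an Adams self-map, we arrange that all iterates of this map are detected by $K$-theory in every neighbourhood of the origin. The sheaf $G$ is built from the resulting telescope.

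Finally, Bunk also treats sheaves on the $\infty$-category $\PSh(\sfC)$ of presheaves of spaces on an $\infty$-categorical site. He shows that the extensions of $\tau$-sheaves are those $\wtau$-sheaves which take all colimits to limits. Here `colimits' can essentially never be weakened to `coproducts', even if $\sfC$ has finite limits.

\begin{theorem}\label{thm:infty}
Let $(\sfC,\tau)$ be a small $\infty$-categorical site such that $\Sh(\sfC,\tau)$ is not the trivial $\infty$-category. Then there is a $\wtau$-sheaf of spaces on $\PSh(\sfC)$ which takes small coproducts to products, but does not take all small colimits to limits.
\end{theorem}

\paragraph*{Relation to earlier work.}
That $\Y_*$ preserves sheaves is Bunk's theorem. Theorems~\ref{thm:image} and~\ref{thm:criterion} refine it by formal arguments, using Dugger's resolution~\cite{Dugger} and Lurie's localic reflections~\cite[Sec.~6.4.5]{HTT}. Comparison theorems for a dense subsite are known for sheaves of sets~\cite[Thm.~C2.2.3]{Elephant}, for hypersheaves~\cite[App.~A]{Aoki}, and for \v{C}ech sheaves under hypotheses on fibre products~\cite[App.~C]{Hoyois}. Proposition~\ref{prop:truncated} is a variant of these results. Stacks of groupoids on diffeological spaces and on manifolds agree; see~\cite[Rmk.~3.1.24]{AR}. Theorem~\ref{thm:main} shows that this does not extend to $\infty$-groupoids.

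It is known that the comparison theorem for \v{C}ech sheaves can fail on suitable sites; see, for instance,~\cite[Prop.~6.14]{Stenzel}. The basic example is the non-hypercomplete site of Rezk and Dugger--Hollander--Isaksen~\cite[Sec.~11]{Rezk},~\cite[App.~A]{DHI}. We use their site in Section~\ref{sec:sheaf}, and our task is to realise its behaviour inside smooth geometry. The other ingredients also have precedents. Shrinking wedges were used by Barratt and Milnor~\cite{BM}, Adams maps underlie Taylor's counterexample in shape theory~\cite{Taylor}, and periodic spectra give non-hypercomplete sheaves for profinite groups in~\cite{CM}.

Bass~\cite{Bass} compares sheaves for the effective epimorphism topology on an $\infty$-topos with limit-preserving functors. He shows that they differ by a cotopological localisation, and gives a family of examples in which they do not agree. Theorem~\ref{thm:infty} rests on the statement that they disagree for every non-trivial $\infty$-topos (Proposition~\ref{prop:topos}).

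\subsection*{Conventions}

\paragraph*{Sites and sheaves.}
A site is a small category with a Grothendieck topology. A sheaf is a presheaf which satisfies descent for every covering sieve; hyperdescent is never assumed. We write $\sfS$ and $\Sp$ for the $\infty$-categories of spaces and spectra, and omit the target from the notation when it is $\sfS$. Sheafification is denoted by $\sfL$. A morphism $p$ of presheaves is a $\tau$-local epimorphism if $\sfL p$ is an effective epimorphism, that is, if sections lift locally along $p$. On smooth cartesian spaces this agrees with the notion in~\cite{Bunk}, since each open covering has a differentiably good refinement.

\paragraph*{Facts about $\infty$-topoi.}
A sheaf $F\in\Sh(\C,\tau;\sfM)$ extends uniquely to a limit-preserving functor $\Sh(\C,\tau)^\op\to\sfM$~\cite[Prop.~1.3.1.7]{SAG}. We denote the extension by $F$ as well. For a presheaf of spaces $A$ we write
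\[
 F(A):=\lim_{c\to A}F(c)\simeq F(\sfL A)\,.
\]
In an $\infty$-topos, the colimit of the \v{C}ech nerve of a morphism is its image. The $0$-truncated objects are closed under limits and coproducts, and an epimorphism in the $1$-topos which they form is an effective epimorphism~\cite[Secs.~6.2.3, 7.2.1]{HTT}. On presheaves of sets, $\sfL$ is ordinary sheafification.

\section{The image of right Kan extension}

Throughout this section, $(\C,\tau)$ is a small site and $\sfM$ has small limits.

\begin{definition}
A functor $G\colon\wC^\op\to\sfM$ \emph{satisfies descent along} an augmented simplicial object $X_\bullet\to X$ if $G(X)\to\lim_\Delta G(X_\bullet)$ is an equivalence. We let $\Sh_\Pi(\wC,\wtau;\sfM)$ be the full subcategory of $\Fun(\wC^\op,\sfM)$ on the functors which preserve small products and satisfy descent along the \v{C}ech nerve of every $\tau$-local epimorphism.
\end{definition}

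\begin{definition}
A functor from $\wC$ to an $\infty$-topos is \emph{$\tau$-exact} if it preserves pullbacks and small coproducts, and takes $\tau$-local epimorphisms to effective epimorphisms.
\end{definition}

\begin{lemma}\label{lem:exact}
If $P\colon\wC\to\sfX$ is $\tau$-exact and $F\colon\sfX^\op\to\sfM$ preserves small limits, then $F\circ P$ lies in $\Sh_\Pi(\wC,\wtau;\sfM)$.
\end{lemma}

\begin{proof}
The composite preserves products. The functor $P$ takes the \v{C}ech nerve of a $\tau$-local epimorphism to the \v{C}ech nerve of an effective epimorphism, which is a colimit diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
For any presheaf $F\colon\C^\op\to\sfM$ we have $\Y_*F(X)=\lim_{c\to X}F(c)$. Thus $\Y_*F$ is the restriction to $\wC$ of the limit-preserving extension of $F$ to $\PSh(\C)$. The inclusion $\wC\subset\PSh(\C)$ preserves coproducts and takes resolutions to colimit diagrams. Hence $\Y_*F$ preserves products and satisfies descent along resolutions. If $F$ is a sheaf, then $\Y_*F$ lies in $\Sh_\Pi(\wC,\wtau;\sfM)$ by Lemma~\ref{lem:exact}, applied to $\sfL\colon\wC\to\Sh(\C,\tau)$. The functor $\Y_*$ is fully faithful because $\Y$ is.

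Conversely, suppose that $G\in\Sh_\Pi(\wC,\wtau;\sfM)$ satisfies descent along resolutions. The unit $\eta\colon G\to\Y_*\Y^*G$ is an equivalence on representables, and hence on their coproducts. Each $X\in\wC$ has a resolution by such coproducts, namely
\[
 X_n=\coprod_{c_0\to\cdots\to c_n\to X}\Y_{c_0}\,.
\]
Indeed, the fibre of $X_\bullet(c)$ over $x\in X(c)$ is the nerve of the category of factorisations $c\to d\to X$ of $x$, which has an initial object. It follows that $\eta$ is an equivalence.

It remains to see that $\Y^*G$ is a sheaf. A covering sieve $S\subset\Y_c$ is a $\tau$-local epimorphism with constant \v{C}ech nerve. Therefore $G(\Y_c)\simeq G(S)\simeq\lim_{d\to S}G(\Y_d)$, where the second equivalence is $\eta_S$.
\end{proof}

\begin{corollary}\label{cor:Quillen}
Let $\mathscr M$ be a left proper combinatorial simplicial model category, in a universe in which $\wC$ is small. Then \eqref{eq:Bunk} becomes a Quillen equivalence after a left Bousfield localisation of its left-hand side. The new fibrant objects are the old ones which take coproducts to products, up to weak equivalence, and satisfy homotopy descent along resolutions.
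\end{corollary}

\begin{proof}
Let $h$ be the Yoneda embedding of $\wC$. We localise at the morphisms
\[
 \coprod_i h_{X_i}\otimes m\longrightarrow h_{\coprod_iX_i}\otimes m\,,\qquad
 (\operatorname{hocolim}h_{X_\bullet})\otimes m\longrightarrow h_X\otimes m\,,
\]
where $(X_i)$ is a small family, $X_\bullet\to X$ is a resolution, and $m$ runs through a set of cofibrant homotopy generators of $\mathscr M$. This gives the stated fibrant objects. The projective model structures present the functor $\infty$-categories~\cite[Prop.~4.2.4.4]{HTT}, and $S_{\mathscr M}$ presents $\Y_*$~\cite[Thm.~1.1]{Bunk}. By Theorem~\ref{thm:image}, $S_{\mathscr M}$ preserves local objects, so it remains right Quillen, and its derived functor is an equivalence.
\end{proof}

\begin{proposition}\label{prop:truncated}
Suppose that equivalences in $\sfM$ are detected by a family of functors $\Map(m,-)$, each of which takes values in $n$-truncated spaces for some $n$ depending on $m$. Then \eqref{eq:Ran} is an equivalence.
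\end{proposition}

\begin{proof}
Let $G\in\Sh_\Pi(\wC,\wtau;\sfM)$. By the proof of Theorem~\ref{thm:image}, it suffices to show that $\eta\colon G\to\Y_*\Y^*G$ is an equivalence. After applying $\Map(m,-)$, we may assume that both functors take values in spaces and that every $\eta_X$ is an $n$-truncated map. We show that if $n\ge-1$, then every $\eta_X$ is $(n-1)$-truncated. The claim follows by descending induction.

Choose an objectwise surjection $Y\to X$ from a coproduct of representables. Its \v{C}ech nerve $Y_\bullet$ is a resolution, so both functors satisfy descent along it. Hence each fibre of $\eta_X$ is the limit of a cosimplicial space $A^\bullet$ in which $A^0$ is contractible and all $A^k$ are $n$-truncated. Computing this limit over the injective maps of $\Delta$, we obtain a tower starting at $A^0$. Its $k$-th map is a pullback of the diagonal $A^k\to(A^k)^{S^{k-1}}$, which is $(n-1)$-truncated for all $k\ge1$. So the limit is $(n-1)$-truncated.
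\end{proof}

\section{Product-preserving sheaves and the 1-localic reflection}

We recall some facts from~\cite[Sec.~6.4.5]{HTT} and~\cite[Sec.~A.7.1]{SAG}. An $\infty$-topos $\sfH$ has an $n$-localic reflection $\sfH\to L_n\sfH$, which depends only on the $(n-1)$-truncated objects of $\sfH$. One calls $\sfH$ \emph{$n$-localic} if this geometric morphism is an equivalence, and \emph{bounded} if $\sfH\to\lim_nL_n\sfH$ is an equivalence. An $n$-localic $\infty$-topos is $(n+1)$-localic, and hence bounded. Sheaves of spaces on a site with finite limits form a $1$-localic $\infty$-topos.

Let $j\colon\D\hookrightarrow\wC$ be the full subcategory on the subobjects of finite products of representables. It is essentially small and closed under finite limits. We give it the topology in which a sieve covers $D$ if the coproduct of its members maps to $D$ by a $\tau$-local epimorphism. Then $\sfX:=\Sh(\D)$ is $1$-localic.

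\begin{proposition}\label{prop:D}
The restriction $j^*\colon\Sh_\Pi(\wC,\wtau;\sfM)\to\Sh(\D;\sfM)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $G\in\Sh_\Pi(\wC,\wtau;\sfM)$, and consider a covering sieve with members $D_i\to D$. Since $\D$ has fibre products, the limit of $G$ over this sieve is
\[
 \lim_{[k]\in\Delta}\ \prod_{i_0,\dots,i_k}G(D_{i_0}\times_D\cdots\times_DD_{i_k})\,.
\]
This is the limit of $G$ over the \v{C}ech nerve of $\coprod_iD_i\to D$, which is $G(D)$. So $j^*G$ is a sheaf.

For $X\in\wC$, let $h_X=\wC(j(-),X)$. The functor $X\mapsto\sfL h_X\in\sfX$ preserves pullbacks. As every object of $\D$ is covered by representables, it takes $\tau$-local epimorphisms to effective epimorphisms. For the same reason, the injection $\coprod_ih_{X_i}\to h_{\coprod_iX_i}$ is locally surjective. Thus the functor is $\tau$-exact. If $F$ is a sheaf on $\D$, then $j_*F(X)=F(\sfL h_X)$, so $j_*F\in\Sh_\Pi(\wC,\wtau;\sfM)$ by Lemma~\ref{lem:exact}.

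Hence $j^*$ has the fully faithful right adjoint $j_*$, and it remains to show that $j^*$ is conservative. Each $X\in\wC$ receives an objectwise surjection from a coproduct of representables. The terms of its \v{C}ech nerve are coproducts of presheaves $\Y_{c_0}\times_X\cdots\times_X\Y_{c_k}$, and these belong to $\D$. So a morphism which is an equivalence on $\D$ is an equivalence at $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $\sfH=\Sh(\C,\tau)$. The functor $\sfL\colon\D\to\sfH$ is left exact and takes coverings to effective epimorphic families. It therefore extends to the inverse image $q^*\colon\sfX\to\sfH$ of a geometric morphism $q\colon\sfH\to\sfX$~\cite[Prop.~6.2.3.20]{HTT}. If we regard sheaves as limit-preserving functors on $\sfH^\op$ and $\sfX^\op$, then $j^*\Y_*$ is precomposition with $q^*$. For $\sfM=\sfS$ it is $q_*$. By Proposition~\ref{prop:D}, each of (1) and (2) holds if and only if $q$ is an equivalence.

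Apply Proposition~\ref{prop:truncated} to the $\infty$-category of $k$-truncated spaces. It shows that $q_*$ is an equivalence on $k$-truncated objects, for every $k$. Hence $L_n\sfH\simeq L_n\sfX\simeq\sfX$ for all $n\ge1$, and both $\sfH\to L_1\sfH$ and $\sfH\to\lim_nL_n\sfH$ are identified with $q$. So each of (3) and (4) also holds if and only if $q$ is an equivalence.
\end{proof}

\section{A sheaf which vanishes on all manifolds}

In this section we prove Theorem~\ref{thm:main}. Let $KU$ be the complex $K$-theory spectrum, and put $R=\prod_{l\ge1}KU$. For a topological space $X$ we set
\[
 E(X)=\operatorname{cofib}\big(R\longrightarrow R^{\operatorname{Sing}X}\big)\,.
\]
This defines a functor $E\colon\Top^\op\to\Sp$ which vanishes on contractible spaces. If $X$ is pointed, then $\pi_nE(X)=\prod_{l\ge1}\widetilde K^{-n}(X)$. Here and below, $K$-theory means the $K$-theory of the singular complex.

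Suppose that $X$ is a pointed subspace of a contractible space $B$, and that $g\colon B\to X$ sends $X$ to the base point. Applying $E$ to the commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
 X \ar[r,hookrightarrow]\ar[d] & B\ar[d,"g"]\\
 {*}\ar[r] & X
\end{tikzcd}
\end{equation}
gives a map $\partial_g\colon E(X)\to\Omega E(X)$. It is the pullback along the induced map from the homotopy pushout $\Sigma X$ to $X$. This construction is natural with respect to morphisms of squares.

\subsection{A smooth map of square zero}

We use the following theorem of Adams~\cite[Thm.~1.7]{Adams}, at the prime $3$. For a suitable $q$, the Moore space $Y=S^{2q-1}\cup_3e^{2q}$ admits a map $A\colon\Sigma^4Y\to Y$ which induces an isomorphism on reduced complex $K$-theory. Moreover, $\widetilde K^0(Y)=\mathbb Z/3$.

For a map $v\colon\Sigma X\to X$ we write $v^n=v\circ\Sigma v\circ\cdots\circ\Sigma^{n-1}v\colon\Sigma^nX\to X$.

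\begin{lemma}\label{lem:N}
There are a pointed closed smooth manifold $N$, a pointed map $v\colon\Sigma N\to N$ and a class $\alpha\in\widetilde K^0(N)$ such that $(v^n)^*\alpha\neq0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $W=Y\vee\Sigma Y\vee\Sigma^2Y\vee\Sigma^3Y$. Define $w\colon\Sigma W\to W$ to be the inclusion on $\Sigma Y\vee\Sigma^2Y\vee\Sigma^3Y$ and to be $A$ on $\Sigma^4Y$. Then $w$, and hence each $w^n$, is a $K$-theory isomorphism.

The finite complex $W$ is homotopy equivalent to a compact smooth manifold with boundary, and this manifold is a retract of its double $N$. So there are pointed maps $i\colon W\to N$ and $\rho\colon N\to W$ with $\rho i\simeq1_W$. Put $v=i\circ w\circ\Sigma\rho$ and $\alpha=\rho^*\beta$, where $0\ne\beta\in\widetilde K^0(W)$. Then $(v^n)^*\alpha=(\Sigma^n\rho)^*(w^n)^*\beta$. This is non-zero because $(\Sigma^n\rho)^*$ is injective.
\end{proof}

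\begin{proposition}\label{prop:f}
There are a compact subset $Z\subset\R^m$ containing $0$, a $C^\infty$-map $f\colon\R^m\to\R^m$ and a class $\xi\in\pi_0E(Z)$ such that:
\begin{enumerate}
\item $f(\R^m)\subset Z$ and $f(Z)=\{0\}$.
\item For each $n\ge0$, the class $\partial_f^n\xi\in\pi_nE(Z)$ has non-zero restriction to every neighbourhood of $0$ in $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $N$, $v$ and $\alpha$ from Lemma~\ref{lem:N}. In $\R^m$ consider the sets
\[
 S=\{x:|x|^2=2x_1\}\,,\qquad O=\{x:\tfrac32x_1<|x|^2<\tfrac52x_1\}\,.
\]
The first is a round sphere through $0$. The second is open and bounded, contains $S\setminus\{0\}$, and does not contain $0$. The sets $2^{-k}O$ are pairwise disjoint, since the intervals $2^{-k}(\frac32,\frac52)$ are. For large $m$ we can embed $N$ smoothly in the interior of a closed disc $D\subset S$, with its base point at $0$.

\emph{Step 1: a smooth representative of $v$.}
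Since $D/N\simeq\Sigma N$, the map $v$ is induced by a continuous map $\gamma\colon D\to N$ with $\gamma(N)=\{0\}$. Using a tubular neighbourhood, we deform $\gamma$ relative to $N$ so that it vanishes on a neighbourhood of $N$. The closed sets $D$ and $\R^m\setminus O$ meet only in $0$. By the Tietze extension theorem, there is thus a continuous map $\sigma\colon\R^m\to D$ which is the identity on $D$ and vanishes outside $O$.

The composite $\gamma\sigma\colon\R^m\to N$ vanishes on a neighbourhood of the closed set $N\cup(\R^m\setminus O)$. By the Whitney approximation theorem, it is homotopic relative to that set to a smooth map $g\colon\R^m\to N$. So $g$ vanishes on $N$ and outside $O$, and $g|_D$ induces $v$ up to homotopy. We write $\partial_g\colon E(N)\to\Omega E(N)$ for the map associated with $g|_D$.

\emph{Step 2: the set $Z$ and the map $f$.}
Put
\[
 Z=\bigcup_{k\ge1}2^{-k}N\,,\qquad f(x)=\sum_{k\ge1}2^{-k^2}g(2^kx)\,.
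\]
The copies $2^{-k}N$ meet pairwise only in $0$ and converge to $0$, so $Z$ is compact. As $g$ has compact support, the derivatives of order $p$ of the $k$-th summand are bounded by $C_p2^{pk-k^2}$, with $C_p$ independent of $k$. Hence $f$ is smooth. The $k$-th summand vanishes outside $2^{-k}O$, so at each point at most one summand is non-zero. It follows that $f(\R^m)\subset Z$ and that
\begin{equation}\label{eq:scaling}
 f(2^{-k}x)=2^{-k^2}g(x)\qquad\text{for all }x\in D\,.
\end{equation}
Taking $x\in N$ shows that $f(Z)=\{0\}$. This proves (1).

\emph{Step 3: the class $\xi$.}
Let $i_k\colon N\to Z$ be multiplication by $2^{-k}$. Let $\rho_k\colon Z\to N$ be the map which inverts $i_k$ on $2^{-k}N$ and sends all other copies to $0$. It is continuous, because the union of the other copies is closed. Set $\xi=(\rho_l^*\alpha)_{l\ge1}\in\pi_0E(Z)$.

By \eqref{eq:scaling}, there is a morphism from the square \eqref{eq:square} for $g|_D$ to the square for $f$. It is multiplication by $2^{-k}$ on the top row and $i_{k^2}$ in the lower right corner. Hence $i_k^*\,\partial_f=\partial_g\,i_{k^2}^*$ on homotopy groups. By induction,
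\[
 i_k^*\,\partial_f^n\xi=\partial_g^n\,i_l^*\xi\,,\qquad\text{where }l=k^{2^n}.
\]
The $l$-th component of the right-hand side is $\pm(v^n)^*\alpha$, which is non-zero. Every neighbourhood of $0$ in $Z$ contains the image of some $i_k$, so (2) follows.
\end{proof}

\subsection{Construction of the sheaf}\label{sec:sheaf}

We first recall the site of Rezk and Dugger--Hollander--Isaksen. Let $\Lambda$ be the poset with elements $a_n$, $b_n$, $v_n$ for $n\ge0$, whose order is generated by the squares
\begin{equation}\label{eq:Lambda}
\begin{tikzcd}
 v_{n+1}\ar[r]\ar[d] & a_n\ar[d]\\
 b_n\ar[r] & v_n
\end{tikzcd}
\end{equation}
The covering sieves are the maximal sieves and the sieves $\{u:u<v_n\}$ on the objects $v_n$. A presheaf on $\Lambda$ is a sheaf precisely if it takes each square \eqref{eq:Lambda} to a pullback.

The subposet $J=\{a_n,b_n:n\ge0\}$ is a dense subsite, and its induced topology is trivial. By the classical comparison lemma~\cite[Thm.~C2.2.3]{Elephant}, restriction identifies sheaves of \emph{sets} on $\Lambda$ with presheaves of sets on $J$. By contrast, any $\Omega$-spectrum defines a sheaf of spaces on $\Lambda$ which is contractible on $J$.

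Let $Z$, $f$ and $\xi$ be as in Proposition~\ref{prop:f}. We regard the germ $(X,0)$ of a space $X$ at a point $0$ as the pro-space of open neighbourhoods of $0$. Define a functor $T\colon\Lambda\to\mathrm{Pro}(\Top)$ by
\[
 T_{v_n}=(Z,0)\,,\qquad T_{a_n}=(\R^m,0)\,,\qquad T_{b_n}=\{0\}\,,
\]
sending each square \eqref{eq:Lambda} to the germ of the square \eqref{eq:square} for $f$. We extend $E$ to pro-spaces by taking filtered colimits. Thus $E(T_{v_n})=\colim_UE(U)$, where $U$ runs through the open neighbourhoods of $0$ in $Z$.

\begin{lemma}\label{lem:K}
There are a sheaf of spectra $\K$ on $\Lambda$ and a morphism $E\circ T\to\K$ such that $\xi$ has non-zero image under $E(Z)\to E(T_{v_0})\to\K(v_0)$.
\end{lemma}

\begin{proof}
Let $E^{(k)}$ be the right Kan extension to $\Lambda$ of the restriction of $E\circ T$ to $\Lambda\setminus\{v_0,\dots,v_{k-1}\}$. The units give a sequence $E\circ T=E^{(0)}\to E^{(1)}\to\cdots$, and we let $\K$ be its objectwise colimit. The presheaf $E^{(k)}$ takes the squares \eqref{eq:Lambda} with $n<k$ to pullbacks. Since filtered colimits commute with pullbacks, $\K$ is a sheaf.

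The presheaf $E\circ T$ vanishes on $J$, because balls are contractible. Hence $E^{(k)}(v_0)\simeq\Omega^kE(T_{v_k})$, and
\[
 \pi_0\K(v_0)=\colim_k\,\colim_U\,\pi_kE(U)\,.
\]
At stage $k$, the image of $\xi$ is the germ of $\pm\partial_f^k\xi$. This is non-zero for every $k$, by Proposition~\ref{prop:f}(2).
\end{proof}

Now fix $0\le r\le\infty$. For $X\in\wCart$, let $X_0=\colim_BX(B)$ be the colimit over the open balls $B$ around $0\in\R^m$. The non-identity morphisms of $J$ are sent by $T$ to the germ of $f$ or to constant maps, so they are all smooth. Pulling back along them, we obtain a presheaf of sets
\[
 a_n\longmapsto X_0\,,\qquad b_n\longmapsto X(\R^0)
\]
on $J$. Let $PX$ be the corresponding sheaf of sets on $\Lambda$.

\begin{lemma}
The functor $P\colon\wCart\to\Sh(\Lambda)$ is $\tau$-exact.
\end{lemma}

\begin{proof}
The functors $X\mapsto X_0$ and $X\mapsto X(\R^0)$ preserve pullbacks and coproducts, and take $\tau$-local epimorphisms to surjections. The inclusion of sheaves of sets into $\Sh(\Lambda)$ preserves pullbacks and coproducts, and takes epimorphisms to effective epimorphisms.
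\end{proof}

By Lemma~\ref{lem:exact}, the functor $G_0(X):=\K(PX)$ lies in $\Sh_\Pi(\wCart,\wtau;\Sp)$. We now show that it is not a Kan extension.

\begin{proposition}\label{prop:kernel}
The map $G_0(\ul Z)\to\lim_{c\to\ul Z}G_0(\Y_c)=(\Y_*\Y^*G_0)(\ul Z)$ is not injective on $\pi_0$.
\end{proposition}

\begin{proof}
Let $\mathscr I$ be the category $\Cart^r_{/\ul Z}$ of plots of $Z$, with a terminal object adjoined. Each object of $\mathscr I$ has an underlying space $X$. This is the domain of the plot, or $Z$ for the terminal object. Both $X\in\Top$ and $\ul X\in\wCart$ are functorial on $\mathscr I$. A map into $Z$ is called $C^r$ if it is $C^r$ as a map into $\R^m$.

For such an $X$ and $u\in\Lambda$, let $\widetilde PX(u)$ be the set of germs of continuous maps $T_u\to X$ for which the composite $T_t\to T_u\to X$ is $C^r$ whenever $t\in J$ and $t\le u$. This is a presheaf of sets on $\Lambda$, functorial on $\mathscr I$. It agrees with $P\ul X$ on $J$, so its sheafification is $P\ul X$. Therefore
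\[
 G_0(\ul X)\simeq\K(\widetilde PX)=\lim_{(u,\ \gamma\in\widetilde PX(u))}\K(u)\,.
\]
Each $\gamma\in\widetilde PX(u)$ is a morphism $T_u\to X$ of pro-spaces, and so it gives a map $E(X)\to E(T_u)\to\K(u)$. The morphisms $\gamma$ form a cocone with vertex $X$ in the ordinary category $\mathrm{Pro}(\Top)$, naturally in $X$. Applying the functor $E$, we obtain a natural transformation
\[
 \theta_X\colon E(X)\longrightarrow G_0(\ul X)
\]
of functors on $\mathscr I^\op$. In particular, we have a commutative square
\[
\begin{tikzcd}
 E(Z)\ar[r,"\theta_Z"]\ar[d] & G_0(\ul Z)\ar[d]\\
 \lim_{c\to\ul Z}E(c)\ar[r] & \lim_{c\to\ul Z}G_0(\Y_c)
\end{tikzcd}
\]
Its lower left corner is zero, as cartesian spaces are contractible. So $\theta_Z(\xi)$ lies in the kernel in question.

Since $f$ is smooth, the germ of the identity of $Z$ is an element of $\widetilde PZ(v_0)$. It gives a projection $G_0(\ul Z)\to\K(v_0)$, whose composite with $\theta_Z$ is the map of Lemma~\ref{lem:K}. Hence $\theta_Z(\xi)\ne0$.
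\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G$ be the fibre of the composite
\[
 G_0\longrightarrow\Y_*\Y^*G_0\longrightarrow\Y_*\sfL\Y^*G_0\,.
\]
Both ends lie in $\Sh_\Pi(\wCart,\wtau;\Sp)$, the right-hand one by Theorem~\ref{thm:image}. Hence so does $G$. Proposition~\ref{prop:kernel} and the long exact sequence of homotopy groups give $\pi_0G(\ul Z)\ne0$.

The restriction $\Y^*G$ is the fibre of $\Y^*G_0\to\sfL\Y^*G_0$. Taking the stalk at a point of a cartesian space preserves colimits and inverts covering sieves, so it inverts this map. Thus all stalks of $\Y^*G$ vanish.

Let $M$ be a $C^r$-manifold. If $\{U_i\}$ is an open covering of an open set $U\subset M$, then $\coprod_i\ul{U_i}\to\ul U$ is a $\tau$-local epimorphism. The terms of its \v{C}ech nerve are the coproducts of the presheaves $\ul{U_{i_0}\cap\cdots\cap U_{i_k}}$. So $U\mapsto G(\ul U)$ is a sheaf of spectra on the topological space $M$, and its stalks vanish. Since $M$ is locally euclidean, equivalences of sheaves of spaces on $M$ are detected on stalks~\cite[Thm.~7.2.3.6, Cor.~7.2.1.17]{HTT}. Applying this to $\Omega^\infty\Sigma^kG$ for all $k$ gives $G(\ul M)\simeq0$.

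It remains to deduce (1)--(3). A functor in the image of $\Y_*$ which is terminal on representables is terminal. Hence neither $G$ nor $\Omega^\infty G$ lies in that image. The inclusion of spaces into $(\infty,n)$-categories is fully faithful and preserves limits, so $\Omega^\infty G$ serves for these targets too. This proves (1), and (2) follows by Theorem~\ref{thm:criterion}.

For (3), take $r=\infty$. The inclusion of diffeological spaces into $\wCart$ preserves limits. It preserves coproducts because cartesian spaces are connected, and it takes subductions to $\tau$-local epimorphisms. So $\Omega^\infty G$ restricts to a product-preserving sheaf on diffeological spaces. This sheaf is contractible on all manifolds, but not on $Z$ with its subset diffeology.\qed

\begin{remark}
Sheaves of spaces on $\Cart^\infty$ and on the site of all smooth manifolds form equivalent $\infty$-topoi~\cite[Cor.~A.5.6]{ADH}. Thus the latter is not bounded either, and by Theorem~\ref{thm:criterion} the functor \eqref{eq:Ran} also fails to be an equivalence for sheaves of spaces on the site of smooth manifolds.\qen
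\end{remark}

\begin{remark}
The construction depends on the periodicity of $K$-theory. For ordinary cohomology, the analogue of Lemma~\ref{lem:N} is false for degree reasons. We do not know whether \eqref{eq:Ran} is an equivalence on $\Cart^r$ for sheaves of unbounded chain complexes. The map $f$ is flat at the origin, so the argument also says nothing about analytic manifolds or smooth schemes.\qen
\end{remark}

\section{On a quasi-categorical site}

Theorem~\ref{thm:infty} is a consequence of the following statement.

\begin{proposition}\label{prop:topos}
Let $\sfH$ be an $\infty$-topos whose terminal object is not initial. Then there are an $\infty$-topos $\sfT$ and a functor $\Phi\colon\sfH\to\sfT$ which preserves limits, small coproducts and effective epimorphisms, but does not preserve sequential colimits.
\end{proposition}

\begin{proof}
\emph{Step 1: the functor $\Phi$.}
Let $Q=\{a_n,b_n,c_n:n\ge0\}$, ordered by declaring $x_k<y_n$ if and only if $k>n$ and $y\in\{a,b\}$. Let $\Lambda'$ be the lattice of down-sets in $Q$ which are finite or cofinite. Each principal down-set belongs to $\Lambda'$, and each member of $\Lambda'$ is a finite union of principal down-sets. Give $\Lambda'$ the topology generated by finite unions. Let $\sfT=\Sh(\Lambda';\sfH)\simeq\Sh(\Lambda')\otimes\sfH$, which is an $\infty$-topos~\cite[Ex.~4.8.1.19]{HA}.

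For a finite union $U=\bigcup_{i\in I}U_i$, put $U_S=\bigcap_{i\in S}U_i$. The sheaf condition for this union reads
\begin{equation}\label{eq:finite}
 F(U)\simeq\lim_{\emptyset\ne S\subset I}F(U_S)\,.
\end{equation}
This limit is finite, so filtered colimits in $\sfT$, like limits, are computed objectwise.

Write $|U|$ for the homotopy type of the nerve of the poset $U$, and define $\Phi(X)(U)=X^{|U|}$. The nerve of a union of down-sets is the union of their nerves, so $\Phi(X)$ is a sheaf. The functor $\Phi$ preserves limits, and $\Phi(X)(U)\simeq X$ if $U$ is principal.

\emph{Step 2: effective epimorphisms and coproducts.}
We claim that a morphism $F'\to F$ in $\sfT$ is an effective epimorphism whenever $F'(U)\to F(U)$ is one for every principal $U$. Let $F''\subset F$ be its image. Then $F''(U)\to F(U)$ is a monomorphism for all $U$, and an equivalence for principal $U$. Write an arbitrary $U$ as a finite union of principal down-sets $U_i$. For $i\in S$, the map $F(U)\to F(U_S)$ factors through $F(U_i)\simeq F''(U_i)$, and hence through the subobject $F''(U_S)$. By \eqref{eq:finite}, $F''(U)$ is the intersection of the preimages of these subobjects in $F(U)$. So $F''(U)\simeq F(U)$, which proves the claim.

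It follows that $\Phi$ preserves effective epimorphisms. The claim also shows that the monomorphism $\emptyset\to\Phi(\emptyset)$ is an equivalence. Hence the $\Phi(X_i)$ are pairwise disjoint subobjects of $\Phi(\coprod_iX_i)$, and $\coprod_i\Phi(X_i)\to\Phi(\coprod_iX_i)$ is a monomorphism. By the claim it is an effective epimorphism as well, and so it is an equivalence.

\emph{Step 3: sequential colimits.}
Let $B=|Q|$. The elements of $Q$ of positive index form a copy of $Q$. Thus $B$ is equivalent to the disjoint union of a point and the unreduced suspension of $B$, and so $\widetilde H_k(B;\mathbb Z)\cong\mathbb Z$ for all $k\ge0$. We regard $B$ and its skeleta $B^{(n)}$ as constant objects of $\sfH$.

Suppose that $\Phi$ preserves the colimit $B=\colim_nB^{(n)}$. Evaluating at $Q\in\Lambda'$ gives $B^B\simeq\colim_n(B^{(n)})^B$ in $\sfH$. Pull this back along the point $1\to B^B$ given by the identity. We obtain $1\simeq\colim_nV_n$, where in $\sfH_{/V_n}$ the identity of $B$ factors through $B^{(n)}$. Some $V_n$ is not initial. Taking homology sheaves in degree $n+1$, we find that the constant sheaf $\mathbb Z$ on $V_n$ is zero. This is a contradiction.
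\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Apply Proposition~\ref{prop:topos} to $\sfH=\Sh(\sfC,\tau)$. The composite $\Phi\sfL\colon\PSh(\sfC)\to\sfT$ preserves pullbacks and coproducts, and takes $\tau$-local epimorphisms to effective epimorphisms. As in Lemma~\ref{lem:exact}, the functor $\Map_\sfT(\Phi\sfL(-),F)$ is a product-preserving $\wtau$-sheaf for each $F\in\sfT$.

Every colimit diagram in $\sfH$ is the image under $\sfL$ of a colimit diagram in $\PSh(\sfC)$. So $\Phi\sfL$ does not preserve sequential colimits. By the Yoneda lemma, there is an $F\in\sfT$ for which $\Map_\sfT(\Phi\sfL(-),F)$ does not take all sequential colimits to limits.
\end{proof}

\end{document}
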